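\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\setlength\parskip{0.5em plus 0.1em minus 0.2em}

\title[A short proof of the Real adjunction inequality]{A short proof of the adjunction inequality for Real embedded surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baraglia showed that a non-zero Real Seiberg--Witten invariant forces an adjunction inequality for Real surfaces in a $4$-manifold with involution. We give a short proof of this theorem. It combines the integrated Weitzenb\"ock formula with an explicit family of metrics on a tubular neighbourhood of the surface. One computation covers every genus and every non-negative self-intersection. It requires no blowups, no gluing theorem and no limit of solutions.
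\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Throughout, $X$ is a closed, connected, oriented, smooth $4$-manifold and $\sigma$ is a {\em Real structure} on $X$, that is, a smooth involution preserving the orientation. By a {\em Real surface} we mean a closed, connected, oriented, smoothly embedded surface $\Sigma \subset X$ such that $\sigma(\Sigma) = \Sigma$ and $\sigma|_\Sigma$ reverses orientation. We write $[\Sigma]$ both for its homology class and for the Poincar\'e dual class.

Write $b_+(X)^{-\sigma}$ for the dimension of the anti-invariant part of $H^+(X)$. When $b_+(X)^{-\sigma} > 1$, each Real spin$^c$-structure $\mathfrak{s}$ has a Real Seiberg--Witten invariant $SW_R(X,\mathfrak{s}) \in \mathbb{Z}_2$. Under further hypotheses it also has an integer invariant $SW_{R,\mathbb{Z}}(X,\mathfrak{s})$, defined up to sign \cite{tw,bar2}. The purpose of this paper is to give a direct proof of the main theorem of Baraglia's paper \cite{bar}.

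\begin{theorem}\label{thm:main}
Suppose that $b_+(X)^{-\sigma} > 1$ and that $\mathfrak{s}$ is a Real spin$^c$-structure for which either $SW_R(X,\mathfrak{s})$ is non-zero, or $SW_{R,\mathbb{Z}}(X,\mathfrak{s})$ is defined and non-zero. Then the following hold for every Real surface $\Sigma$ of genus $g$.
\begin{itemize}
\item[(1)]{When $g > 0$ and $[\Sigma]^2 \ge 0$, we have
\begin{equation}\label{equ:adj}
2g - 2 \ge |\langle c(\mathfrak{s}) , [\Sigma] \rangle| + [\Sigma]^2.
\end{equation}}
\item[(2)]{When $g = 0$, we have $[\Sigma]^2 \le 0$, with equality only if $[\Sigma]$ is torsion.}
\end{itemize}
\end{theorem}

This is \cite[Theorem 1.3]{bar}, except that the last assertion is made there only for non-free $\sigma$. Free involutions had been treated earlier by Nakamura \cite{nak}.

The proof in \cite{bar} has three stages. For $[\Sigma]^2 = 0$, it replaces the Levi--Civita connection by an adapted connection, stretches a neck to obtain a limiting solution on a circle bundle, and applies the description of such solutions by Mrowka--Ozsv\'ath--Yu \cite{moy}. For $[\Sigma]^2 > 0$, it blows up. This needs two Real blowup formulas, which rest on gluing theorems, and a parity result drawn from the classification of Real line bundles on $\Sigma$. For spheres of square zero, it adapts an argument of Fintushel--Stern \cite{fs}, using equivariant blowdowns to produce infinitely many basic classes. The curvature estimate of Kronheimer--Mrowka \cite{km}, which Tian--Wang \cite{tw} have used in the Real setting, would shorten the first stage but leave the other two in place.

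We replace all three stages by one estimate. The only property of the invariants we use is that the equations have a solution for every invariant metric and every Real perturbation. By the Weitzenb\"ock formula, this gives an inequality between the scalar curvature of an invariant metric and a closed anti-invariant $2$-form. We apply it to a metric in which the neighbourhood of $\Sigma$ has radius $T$ and $\Sigma$ has area $2\pi(1 + [\Sigma]^2 T)$. The result is
\[
\left( |\langle c(\mathfrak{s}) , [\Sigma] \rangle| + [\Sigma]^2 + 2 - 2g \right) T^{3/2} \le O(T)
\]
whenever $[\Sigma]$ is non-torsion and $[\Sigma]^2 \ge 0$. The theorem follows on letting $T \to \infty$. The fixed point set of $\sigma$ plays no role.

The ingredients have well-known sources. Our estimate is LeBrun's \cite[\textsection 2]{leb}, which builds on the perturbations introduced by Taubes \cite{tau}. LeBrun works with a self-dual harmonic form. We run his argument for an arbitrary closed form and keep the error term. The metrics are instances of the Calabi ansatz \cite{cal,hs}, and for $[\Sigma]^2 = 0$ they are the stretched metrics of \cite{km}. The $2$-forms are modelled on symplectic inflation \cite{lm}. Our contribution is the observation that these fit together to prove the whole theorem.

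Baraglia deduces a second inequality from Theorem \ref{thm:main} and his connected sum formula \cite{bar2}.

\begin{theorem}[{\cite[Theorem 1.4]{bar}}]\label{thm:neg}
Suppose that $b_+(X)^{-\sigma} > 1$ and that $SW_{R,\mathbb{Z}}(X,\mathfrak{s})$ is defined and non-zero. Then every Real surface $\Sigma$ of genus $g$ which contains a fixed point of $\sigma$ satisfies
\[
2g \ge |\langle c(\mathfrak{s}) , [\Sigma] \rangle| + [\Sigma]^2.
\]
\end{theorem}

We include this deduction for completeness. It is Baraglia's argument, with a single $K3$ surface in place of hypersurfaces of arbitrary degree, and it still uses the connected sum formula.

\subsection{Structure of the paper}

Section \ref{sec:surf} constructs the metrics and $2$-forms associated to a Real surface. Section \ref{sec:rsw} derives the curvature estimate from the Real Seiberg--Witten equations. These are combined in Section \ref{sec:adj} to prove Theorem \ref{thm:main}. Section \ref{sec:neg} deduces Theorem \ref{thm:neg}.

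%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Neighbourhoods of Real surfaces}\label{sec:surf}

A form $\omega$ is {\em anti-invariant} if $\sigma^*\omega = -\omega$. Norms of forms are defined by $\omega \wedge *\omega = |\omega|^2 \, dvol$, and functions are integrated against $dvol$.

\begin{proposition}\label{prop:family}
Let $\Sigma$ be a Real surface of genus $g$ such that $[\Sigma]$ is non-torsion and $n = [\Sigma]^2 \ge 0$. There is a closed tubular neighbourhood $D$ of $\Sigma$ and, for each $T \ge 1$, an invariant metric $h_T$ and a closed anti-invariant $2$-form $\omega_T$ on $X$, with the following properties.
\begin{itemize}
\item[(1)]{On $X \setminus D$, both $h_T$ and $\omega_T$ are independent of $T$.}
\item[(2)]{On $D$, the form $\omega_T$ is self-dual of length $\sqrt{2}$ with respect to $h_T$.}
\item[(3)]{The real cohomology class $[\omega_T] - 2\pi T [\Sigma]$ is independent of $T$.}
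\item[(4)]{As $T \to \infty$, the scalar curvature $s_T$ of $h_T$ satisfies
\[
\int_D s_T = 8\pi^2 (2 - 2g + n) T + O(1), \qquad \int_D s_T^2 = O(T).
\]}
\end{itemize}
\end{proposition}

\begin{proof}
We begin with the choices that do not depend on $T$. Take an invariant metric $h_0$ on $X$ and $\epsilon > 0$ with $n\epsilon < 1$. The normal bundle $N$ of $\Sigma$ is a Hermitian line bundle of degree $n$ on which $\sigma$ acts antilinearly. Let $\rho$ be the fibre norm and $Y$ the unit circle bundle. A rescaled exponential map identifies $U = \{ \rho < 1 + \epsilon \}$ equivariantly with a tubular neighbourhood of $\Sigma$ whose closure lies in a larger one. Set $D = \{ \rho \le 1 \}$. Let $\chi = \chi(\rho)$ be a smooth function with values in $[0,1]$, equal to $1$ on $D$ and compactly supported in $U$.

Choose an invariant metric $h_\Sigma$ on $\Sigma$ of area $2\pi$, with area form $\alpha$ and Gauss curvature $K$. We use the same symbols for their pullbacks. Since $N$ has degree $n$, there is a real connection form $\theta$ on $Y$, with integral $2\pi$ on each fibre, such that
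\[
d\theta = -n\alpha.
\]
As $\sigma^*\alpha = -\alpha$, the form $-\sigma^*\theta$ is another such connection form. Averaging the two, we may assume that $\sigma^*\theta = -\theta$.

Since $[\Sigma]$ is non-torsion, there is a closed $2$-form $\beta$ on $X$ with $\int_\Sigma \beta = 2\pi$. On the larger tubular neighbourhood $\beta - \alpha$ is exact. Subtracting from $\beta$ the differential of a cut-off primitive, we may assume that $\beta = \alpha$ on $U$. Replacing $\beta$ by $(\beta - \sigma^*\beta)/2$ makes it anti-invariant as well.

Lastly, fix a smooth function $f : (0,\infty) \to (0,\infty)$ such that $f(r) = r$ near $0$, $f(r) = 1$ for $r \ge 1$, and $\int_0^1 f \, dr = 1$.

Now let $T \ge 1$. Choose a new radial coordinate $r = r(\rho)$ with $dr/d\rho > 0$, such that $r = \rho$ near $0$ and $r = \rho + T - 1$ for $\rho \ge 1$. Thus $D = \{ r \le T \}$. Put
\[
w(r) = \int_r^T f(u) \, du, \qquad a(r) = 1 + n w(r).
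\]
Then $w(0) = T$ and $a' = -nf$. Since $n \ge 0$ and $n\epsilon < 1$, we have $a \ge 1$ on $D$ and $a > 0$ on $U$. Define
\begin{align*}
h_T &= \chi \left( dr^2 + f^2 \theta^2 + a \, h_\Sigma \right) + (1 - \chi) h_0, \\
\omega_T &= \beta - d( \chi w \theta ).
\end{align*}
On $D \setminus \Sigma$ these become
\begin{equation}\label{equ:model}
h_T = dr^2 + f^2 \theta^2 + a \, h_\Sigma, \qquad \omega_T = dr \wedge f\theta + a \, \alpha.
\end{equation}
Both extend smoothly over $\Sigma$. Indeed, near $\Sigma$ we have $f = r = \rho$ and $w = T - \rho^2/2$. In a local unitary fibre coordinate $z = \rho e^{i\varphi}$ we have $\theta = d\varphi + \lambda$, for a local $1$-form $\lambda$ on $\Sigma$. Setting $\zeta = dz + iz\lambda$ gives $d\rho^2 + \rho^2\theta^2 = |\zeta|^2$ and $d\rho \wedge \rho\theta = \frac{i}{2} \zeta \wedge \overline{\zeta}$. So $h_T$ is an invariant metric on $X$ and $\omega_T$ is a closed anti-invariant form.

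On $U \setminus D$ we have $dr = d\rho$, $f = 1$ and $w = 1 - \rho$, which proves (1). Property (2) can be read off from \eqref{equ:model}. The closed form $\omega_T - \beta$ is compactly supported in $U$ and has integral $2\pi w(0) = 2\pi T$ over each fibre. It is therefore $2\pi T$ times a Thom form, which proves (3).

For (4) we use two standard formulas \cite[Chapter 9]{bes}. The warped product $h_B = dr^2 + a \, h_\Sigma$ and the metric $h_B + f^2\theta^2$ on a circle bundle over it have scalar curvatures
\[
s_B = \frac{2K - 2a''}{a} + \frac{(a')^2}{2a^2}, \qquad s_T = s_B - \frac{2\Delta f}{f} - \frac{f^2 |d\theta|^2}{2},
\]
where $\Delta = \operatorname{div} \operatorname{grad}$ is taken with respect to $h_B$. Here $\Delta f = f'' + a'f'/a$ and $|d\theta|^2 = n^2/a^2$. Substituting $a' = -nf$, we find that on $D \setminus \Sigma$
\begin{equation}\label{equ:scal}
s_T = \frac{2K + 4nf'}{a} - \frac{2f''}{f}, \qquad dvol = af \, dr \wedge \theta \wedge \alpha.
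\end{equation}
Hence $s_T \, af = 2Kf + ( nf^2 - 2af' )'$. The function $nf^2 - 2af'$ equals $n$ at $r = T$ and $-2(1 + nT)$ at $r = 0$. Also $\int_Y \theta \wedge \alpha = 4\pi^2$, while $\int_Y K \, \theta \wedge \alpha = 4\pi^2(2 - 2g)$ by Gauss--Bonnet. Therefore
\[
\int_D s_T = 8\pi^2 (2 - 2g) T + 4\pi^2 ( n + 2 + 2nT ),
\]
which is the first claim in (4).

On $\{ r \le 1 \}$, formula \eqref{equ:scal} and the bound $a \ge 1$ show that $|s_T|$ is bounded independently of $T$. This region has volume at most $4\pi^2(1 + nT)$. On $\{ 1 \le r \le T \}$ we have $f = 1$, so $s_T^2 \, af = 4K^2/a \le 4K^2$. Each region thus contributes $O(T)$ to $\int_D s_T^2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Real Seiberg--Witten invariants}\label{sec:rsw}

We recall what we need from \cite{tw,bar2}. Fix an invariant metric $h$ with scalar curvature $s$. A Real spin$^c$-structure $\mathfrak{s}$ is a spin$^c$-structure whose spinor bundles $S^\pm$ carry an antilinear involution covering $\sigma$, compatible with the Hermitian metrics and with Clifford multiplication. Set $c = c(\mathfrak{s}) = c_1(\det S^+)$. For a spin$^c$-connection $A$, write $iF$ for the curvature of the induced connection on $\det S^+$. Then $F$ is a closed real $2$-form with $[F] = -2\pi c$.

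Let $\eta$ be an anti-invariant, real, self-dual $2$-form. The Real Seiberg--Witten equations are
\begin{equation}\label{equ:sw}
D_A \psi = 0, \qquad F^+ + \eta = q(\psi),
\end{equation}
where $\psi$ is a section of $S^+$ and the pair $(A,\psi)$ is fixed by the involution. We normalise the quadratic map $q$ as in \cite[\textsection 2]{leb}. Other conventions differ by constant rescalings of $\psi$ and $\eta$. Thus $|q(\psi)| = |\psi|^2/\sqrt{8}$, and the Weitzenb\"ock formula reads
\begin{equation}\label{equ:weitz}
\int_X |D_A\psi|^2 = \int_X \left( |\nabla_A \psi|^2 + \frac{s}{4} |\psi|^2 + 2 \langle F^+ , q(\psi) \rangle \right).
\end{equation}

The invariants $SW_R(X,\mathfrak{s})$ and $SW_{R,\mathbb{Z}}(X,\mathfrak{s})$ are obtained by evaluating cohomology classes on the moduli space of solutions to \eqref{equ:sw}. When $b_+(X)^{-\sigma} > 1$, they can be computed from any pair $(h,\eta)$ for which every solution is irreducible and cut out transversally. A pair with no solutions meets this condition vacuously and gives the value zero. So under the hypotheses of Theorem \ref{thm:main}, the equations \eqref{equ:sw} have a solution for every $(h,\eta)$.

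The proof of the next result follows that of \cite[Theorem 1]{leb}. We write $\| \cdot \|$ for the $L^2$-norm.

\begin{proposition}\label{prop:est}
Let $(X,\sigma,\mathfrak{s})$ be as in Theorem \ref{thm:main}. For every invariant metric and every closed anti-invariant $2$-form $\omega$,
\begin{equation}\label{equ:est}
4\pi \, | c \cdot [\omega] | + \frac{1}{\sqrt{2}} \int_X s \, |\omega^+| \le \| \omega^- \|^2 + \frac{1}{8} \| s \|^2 - 4\pi^2 c^2.
\end{equation}
\end{proposition}

\begin{proof}
Neither side changes when $\omega$ is replaced by $-\omega$, so assume that $c \cdot [\omega] \le 0$. Take a solution of \eqref{equ:sw} with $\eta = \omega^+$ and put $q = q(\psi) = (F + \omega)^+$. Substituting $F^+ = q - \omega^+$ and $|\psi|^2 = \sqrt{8} \, |q|$ into \eqref{equ:weitz} and discarding $|\nabla_A\psi|^2$, we obtain
\[
\| q \|^2 \le \int_X \left( |\omega^+| - \frac{s}{\sqrt{8}} \right) |q|.
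\]
By Cauchy--Schwarz, $\|q\|$ is at most the $L^2$-norm of $|\omega^+| - s/\sqrt{8}$. Hence
\[
( [\omega] - 2\pi c )^2 = \| (F + \omega)^+ \|^2 - \| (F + \omega)^- \|^2 \le \int_X \left( |\omega^+| - \frac{s}{\sqrt{8}} \right)^2.
\]
Expanding both ends and using $[\omega]^2 = \|\omega^+\|^2 - \|\omega^-\|^2$ gives \eqref{equ:est}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The adjunction inequality}\label{sec:adj}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $[\Sigma]$ is torsion, then $[\Sigma]^2 = \langle c , [\Sigma] \rangle = 0$ and both assertions hold. If $[\Sigma]^2 < 0$, there is nothing to prove. So assume that $[\Sigma]$ is non-torsion and $n = [\Sigma]^2 \ge 0$. We will prove \eqref{equ:adj} with no assumption on $g$. This gives (1). It also forces $g > 0$, which gives (2).

Take $h_T$ and $\omega_T$ from Proposition \ref{prop:family}. By parts (1) and (2) of that proposition, $\|\omega_T^-\|$ is independent of $T$. By parts (1), (2) and (4),
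\[
\frac{1}{\sqrt{2}} \int_X s_T \, |\omega_T^+| = 8\pi^2 (2 - 2g + n) T + O(1), \qquad \| s_T \|^2 = O(T).
\]
By part (3),
\[
4\pi \, | c \cdot [\omega_T] | = 8\pi^2 \, |\langle c , [\Sigma] \rangle| \, T + O(1).
\]
Now apply Proposition \ref{prop:est} to the metric $h_T$ and the form $\omega = \sqrt{T} \, \omega_T$. The right hand side of \eqref{equ:est} is $O(T)$, so
\[
8\pi^2 \left( |\langle c , [\Sigma] \rangle| + 2 - 2g + n \right) T^{3/2} \le O(T).
\]
Dividing by $T^{3/2}$ and letting $T \to \infty$ gives $2g - 2 \ge |\langle c , [\Sigma] \rangle| + n$.
\end{proof}

\begin{remark}
The proof applies to any Real spin$^c$-structure for which \eqref{equ:sw} is solvable for all $(h,\eta)$, whether or not an invariant detects the solutions. If all mention of $\sigma$ is omitted, it proves the ordinary adjunction inequality, including the statement about spheres, for generic monopole classes in the sense of Kotschick \cite{kot}.
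\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Surfaces of arbitrary self-intersection}\label{sec:neg}

In this section only, we use two further results from \cite{bar2}, numbered as in its arXiv version.
\begin{itemize}
\item[(a)]{Suppose that $b_1(X) = 0$, $b_+(X) = 3$ and $b_+(X)^{-\sigma} = 2$, and that the Dirac operator of the Real spin$^c$-structure $\mathfrak{s}$ has complex index $2$. Then $SW_{R,\mathbb{Z}}(X,\mathfrak{s})$ is defined and has the same parity as the ordinary invariant $SW(X,\mathfrak{s})$. This is a special case of \cite[\textsection 1.2 and Theorem 1.7]{bar2}.}
\item[(b)]{Suppose for $i = 1,2$ that $b_+(X_i)^{-\sigma_i} > 0$ and that $SW_{R,\mathbb{Z}}(X_i,\mathfrak{s}_i)$ is defined. Then the integer invariant of an equivariant connected sum at fixed points is defined, and by \cite[Theorem 1.12]{bar2}
\[
SW_{R,\mathbb{Z}}( X_1 \# X_2 , \mathfrak{s}_1 \# \mathfrak{s}_2 ) = \pm 2 \, SW_{R,\mathbb{Z}}(X_1,\mathfrak{s}_1) \, SW_{R,\mathbb{Z}}(X_2,\mathfrak{s}_2).
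\]}
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
Let $M \subset \mathbb{CP}^3$ be the $K3$ surface $x_0^4 = x_1^4 + x_2^4 + x_3^4$, with the involution $\tau$ given by complex conjugation. Its canonical spin$^c$-structure $\mathfrak{s}_M$ is Real, with $c(\mathfrak{s}_M) = 0$, Dirac index $2$ and $SW(M,\mathfrak{s}_M) = \pm 1$. The K\"ahler form is anti-invariant, and the holomorphic $2$-form $\Omega$ can be scaled so that $\tau^*\Omega = \overline{\Omega}$. Hence $b_+(M)^{-\tau} = 2$. By (a) and (b), the pair $(X \# M , \mathfrak{s} \# \mathfrak{s}_M)$ satisfies the hypotheses of Theorem \ref{thm:main}.

Choose $k \ge 1$ with $4k^2 + [\Sigma]^2 > 0$. By Bertini's theorem, the homogeneous polynomials of degree $k$ which vanish transversally on $M$ form a non-empty Zariski open set. This set contains a dense subset of the real polynomials, so it contains a real polynomial $P$ taking opposite signs at $(1,0,0,\pm 1)$. The curve $C = M \cap \{ P = 0 \}$ is connected by the Lefschetz theorem, so it is a Real surface. It contains a fixed point of $\tau$, because $P$ changes sign on the real sphere $x_0 = 1$, $x_1^4 + x_2^4 + x_3^4 = 1$. Its genus $g_C$ satisfies $2g_C - 2 = [C]^2 = 4k^2$.

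Near a fixed point on the surface, each of $(X,\Sigma,\sigma)$ and $(M,C,\tau)$ has an oriented chart modelled on $(\mathbb{C}^2 , \mathbb{C} \times \{0\})$ with complex conjugation. The map $(z_1,z_2) \mapsto (\overline{z}_1,z_2)$ commutes with conjugation and reverses the orientations of both $\mathbb{C}^2$ and $\mathbb{C} \times \{0\}$. Using it to form the connected sum, we obtain a Real surface $\Sigma \# C \subset X \# M$ of genus $g + g_C$ and self-intersection $[\Sigma]^2 + 4k^2 > 0$. Theorem \ref{thm:main} gives
\[
2g + 2g_C - 2 \ge |\langle c(\mathfrak{s}) , [\Sigma] \rangle| + [\Sigma]^2 + 4k^2.
\]
Subtracting $2g_C - 2 = 4k^2$ completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
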